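\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pf}{\noindent{\bf Proof:\ \ }}
\newcommand{\cqd}{{\hfill $\rule{2mm}{2mm}$}\par\vspace{4mm}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Standard Bases for Fractional Ideals of an Algebroid Curve by Gaussian Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
key words: Curves with Several Branches, Standard Bases, Valuation Filtrations.
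\end{center}

\begin{abstract}
We give a short proof of the theorem of Carvalho and Hernandes that their algorithm computes a Standard Basis for a fractional ideal of the local ring of an algebroid curve, and of the criterion on which the algorithm rests. The proof is an induction along the filtration by values, in which each step is a Gaussian elimination with one pivot. It allows more general input, bounds the number of iterations linearly in the values, and also covers the algorithms for the local ring and for K\"ahler differentials.
\end{abstract}

\section{Introduction}

The sets of values of the fractional ideals of an algebroid curve contain much of its geometry. The values of K\"ahler differentials are the main tool in the analytic classification of plane branches (see \cite{HH11}), and sets of values are used to compute colengths and Tjurina numbers (see \cite{danna}, \cite{GH} and \cite{HH24}).

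For a branch, Hefez and Hernandes compute these sets by means of Standard Bases (see \cite{HH01} and \cite{HH07}). With several branches the semigroup of values is not finitely generated. Carvalho and Hernandes show in \cite{CH1} that it becomes a finitely generated semiring when the values of zero divisors are included. In \cite{CH2} they treat an arbitrary fractional ideal $\cI$. They characterize its Standard Bases by $S$-processes (Theorem 15 there) and deduce their main result, an algorithm that computes such a basis (Theorem 16 there).

The difficulty lies in the characterization, and the only proof of it that we know for several branches is the one in \cite{CH2}. Among all the representations of an element $f$ as a series, that proof selects one for which the infimum of the values of the summands is maximal. It then rewrites two summands at a time, with an inner induction on the number of summands of least value and a distinction of cases, until maximality is contradicted. When $f$ is a zero divisor, the existence of a maximal representation needs a further argument, because the bound $v(f)$ has infinite coordinates.

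Our purpose is to give a proof that needs neither an extremal representation nor the rewriting procedure. We compare two vector spaces: the space $\cI(\lambda)$ of elements of value at least $\lambda$, and the space $W(\lambda)$ of series all of whose summands have value at least $\lambda$. They coincide for small $\lambda$, and elimination with a single pivot shows that they still coincide when a coordinate of $\lambda$ is raised by one. No result of \cite{CH1} or \cite{CH2}, or of the theory for one branch, is assumed.

The ingredients are classical. The elimination is a form of the cancellation lemma in the usual proof of Buchberger's criterion (see Chapter 2, \S 6 of \cite{CLO}). Expressing such criteria through filtered spans is in the spirit of Bergman \cite{bergman} and Robbiano \cite{robbiano}. Moving through the spaces $\cI(\lambda)$ by unit steps is the usual way to compute colengths (see \cite{danna} and \cite{GH}). The counting arguments that make the algorithm finite are those of \cite{CH2}.

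Section 2 fixes the notation and shows that final reductions exist. Section 3 proves the characterization (Theorem \ref{criterion}) and the theorem on the algorithm (Theorem \ref{algorithm}). The statement of \cite{CH2} is Corollary \ref{original}(i). Section 4, which is not needed for these proofs, bounds the number of iterations and treats the local ring and the differentials.

\section{Fractional Ideals and Reductions}

Let $(\cO,\cM)$ be the local ring of a reduced algebroid curve with $r$ branches over an algebraically closed field $\K$. The characteristic and the embedding dimension are arbitrary. Put $I=\{1,\ldots,r\}$. Normalization gives inclusions
$$\cO\subseteq\overline{\cO}=\bigoplus_{i\in I}\K[[t_i]]\subset\cQ=\bigoplus_{i\in I}\K((t_i)).$$
For $f\in\cQ$, let $v_i(f)\in\overline{\Z}=\Z\cup\{\infty\}$ be the order of its $i$-th component, and let $v(f)=(v_1(f),\ldots,v_r(f))$. The semigroup of the $i$-th branch is $S_i=v_i(\cO)\cap\Z$. An element $g\in\cO$ has $v_i(g)\geq1$ for all $i$ if $g\in\cM$, and $v_i(g)=0$ for all $i$ otherwise. The conductor $\sigma$ is the least vector of $\mathbb{N}^r$ such that $v(f)\geq\sigma$ implies $f\in\cO$.

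Inequalities and infima in $\overline{\Z}^r$ are taken coordinatewise, and $e_1,\ldots,e_r$ is the canonical basis of $\Z^r$. We write $[p]_k$ for the vector with $p$ in position $k$ and $\infty$ elsewhere.

We fix a fractional ideal $\cI$, that is, a finitely generated $\cO$-submodule of $\cQ$ that contains a regular element. The integer $m_i=\min v_i(\cI)$ is attained on every set of generators. We put $m=(m_1,\ldots,m_r)$.

Let $G\subset\cM\setminus\{0\}$ and $H\subset\cI\setminus\{0\}$ be finite. A {\it $G$-product} is a monomial $G^\alpha$ in the elements of $G$, and a {\it term} of $(H,G)$ is a nonzero element $G^\alpha h$ with $h\in H$. Since $v_k(G^\alpha h)\geq|\alpha|+m_k$,
\begin{equation}\label{finite}
\mbox{for $k\in I$ and $p\in\Z$, only finitely many terms $u$ have $v_k(u)\leq p$.}
\end{equation}
So every series $\sum a_uu$ of terms, with $a_u\in\K$, converges in $\cQ$. Collecting the summands with the same $h$ and using the completeness of $\cO$, we see that the sum lies in $\cI$. For $\lambda\in\overline{\Z}^r$ we thus have vector spaces
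$$W(\lambda):=\Big\{\sum_{v(u)\geq\lambda}a_uu;\ a_u\in\K\Big\}\ \subseteq\ \cI(\lambda):=\{f\in\cI;\ v(f)\geq\lambda\}.$$
We say that $(H,G)$ {\it spans} $\cI$ if every element of $\cI$ is a series of terms, that is, if $W(m)=\cI$.

The following notions are those of \cite{CH2}.

\begin{definition}
A {\rm reduction} of $f$ modulo $(H,G)$ is an element $f'=f-cu$, with $c\in\K$ and $u$ a term, such that $v(f')\geq v(f)$ and $v_k(f')>v_k(f)$ for some $k\in I$. A {\rm final reduction} of $f$ is an element that has no reduction and is the last member, or the limit, of a chain $f=f_0,f_1,\ldots$ of successive reductions.

The pair $(H,G)$ is a {\rm Standard Basis} for $\cI$ if $0$ is the only element of $\cI$ that has no reduction. The set $G$ is a {\rm Standard Basis} for $\cO$ if $(\{1\},G)$ is one.
\end{definition}

A term $u$ gives a reduction of $f$ that raises $v_k$ exactly when
\begin{equation}\label{reduces}
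v(u)\geq v(f)\quad\mbox{and}\quad v_k(u)=v_k(f)<\infty.
\end{equation}

An infinite chain of reductions may neglect one of the branches, so its limit need not be final. This is easily avoided.

\begin{lemma}\label{final}
Every $f\in\cI$ has a final reduction. Any final reduction $f'$ of $f$ satisfies $f-f'\in W(v(f))$. In particular, $f'\in\cI$ and $v(f')\geq v(f)$.
\end{lemma}

\pf By (\ref{reduces}), the terms used along a chain have value at least $v(f)$. None is used twice, because after the use of $u$ some coordinate of $v(f_j)$ exceeds that of $v(u)$. Hence the chain ends at, or converges to, an element $f'$ with $f-f'\in W(v(f))$.

For the existence, enumerate the terms and always use the first one that gives a reduction. Suppose that the chain is infinite and that a term $u$ satisfies (\ref{reduces}) for the limit $f'$. For all large $j$ we have $v(f_j)\leq v(f')$ and $v_k(f_j)=v_k(f')$, so $u$ gives a reduction of $f_j$. All these steps therefore use $u$ or an earlier term. This is impossible, as no term is used twice. \cqd

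\begin{remark}\label{ring}
{\rm Let $G$ be a Standard Basis for $\cO$. By the lemma, each $g\in\cO$ is a series of $G$-products of value at least $v(g)$. It follows that $(H,G)$ spans $\cI$ whenever $H$ generates $\cI$ as an $\cO$-module. It also follows that every element of $S_k$ has the form $v_k(G^\alpha)$.}
\end{remark}

\section{The Criterion and the Algorithm}

As in \cite{CH2}, the elements to be tested are the following.

\begin{definition}
An {\rm $S_k$-process} of the terms $u_1,u_2$ is a $\K$-linear combination $s=c_1u_1+c_2u_2$ such that $v_k(s)>\min\{v_k(u_1),v_k(u_2)\}$.
\end{definition}

The next lemma is the elimination step.

\begin{lemma}\label{pivot}
Let $\lambda\in\Z^r$ and $k\in I$. If $f\in W(\lambda)$ and $v_k(f)>\lambda_k$, then modulo $W(\lambda+e_k)$ the element $f$ is a finite linear combination of $S_k$-processes of terms whose values are at least $\lambda$.
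\end{lemma}

\pf The terms $u$ with $v(u)\geq\lambda$ and $v_k(u)=\lambda_k$ form a finite set $U$, which spans $W(\lambda)$ modulo $W(\lambda+e_k)$. We may assume that $U\neq\emptyset$. Fix $w\in U$ and replace every other $u\in U$ by the $S_k$-process $u-c_uw$. This does not change the span. Now $w$ is the only generator with $v_k=\lambda_k$, so its coefficient in $f$ is zero. \cqd

By Remark \ref{ring}, the next theorem applies when $G$ is a Standard Basis for $\cO$ and $H$ generates $\cI$. In that case the equivalence of (a), (b) and (c) is Theorem 15 of \cite{CH2}.

\begin{theorem}\label{criterion}
For a pair $(H,G)$ that spans $\cI$, these conditions are equivalent.

\noindent{\rm (a)} $(H,G)$ is a Standard Basis for $\cI$.

\noindent{\rm (b)} For all $k\in I$, every $S_k$-process has $0$ as a final reduction.

\noindent{\rm (c)} For all $k\in I$, every $S_k$-process of terms $u_1,u_2$ lies in $W(\inf\{v(u_1),v(u_2)\}+e_k)$.

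\noindent{\rm (d)} $W(\lambda)=\cI(\lambda)$ for all $\lambda\in\Z^r$.
\end{theorem}

\pf (a) $\Rightarrow$ (b) By Lemma \ref{final}, a final reduction exists and lies in $\cI$. By (a), it is $0$.

\smallskip
\noindent (b) $\Rightarrow$ (c) By Lemma \ref{final}, the process $s$ lies in $W(v(s))$, and $v(s)\geq\inf\{v(u_1),v(u_2)\}+e_k$.

\smallskip
\noindent (c) $\Rightarrow$ (d) For $\lambda\leq m$ both spaces are $\cI$, so it suffices to pass from $\lambda$ to $\lambda+e_k$. Let $f\in\cI(\lambda+e_k)\subseteq\cI(\lambda)=W(\lambda)$. The $S_k$-processes that Lemma \ref{pivot} provides lie in $W(\lambda+e_k)$ by (c). Hence $f\in W(\lambda+e_k)$.

\smallskip
\noindent (d) $\Rightarrow$ (a) Let $f\in\cI$ with $v_k(f)<\infty$. By (\ref{finite}), there is an integer $N$ greater than all the finite coordinates of $v(u)$, for all the terms $u$ with $v_k(u)=v_k(f)$. Let $\lambda$ be $v(f)$ with each $\infty$ replaced by $N$. Since $f\in W(\lambda)$ and $v_k(f)=\lambda_k$, some term $u$ has $v(u)\geq\lambda$ and $v_k(u)=v_k(f)$. The choice of $N$ forces $v(u)\geq v(f)$, so $f$ has a reduction by (\ref{reduces}). \cqd

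Besides spanning, the algorithm needs only one property of its input.

\begin{definition}
A vector $\tau\in\Z^r$ is a {\rm threshold} for $(H,G)$ if $[p]_k$ is the value of a term for every $k\in I$ and every integer $p\geq\tau_k$.
\end{definition}

Below, $S_k$-processes are taken up to a nonzero scalar factor, and $\overline{s}$ denotes an arbitrarily chosen final reduction of $s$ modulo $(H_j,G)$. As in \cite{CH2}, taking a final reduction counts as one operation.

\begin{theorem}\label{algorithm}
Suppose that $(H_0,G)$ spans $\cI$ and has a threshold $\tau$. Then the following algorithm stops, and $(H,G)$ is a Standard Basis for $\cI$.
\end{theorem}

\begin{center}
\textbf{ALGORITHM} (Carvalho and Hernandes)
\vspace{0.3cm}

\begin{tabular}{|l|}
\hline
\textbf{input}: $G$, $H_0$, $\tau$; \quad $j:=0$;\\
\textbf{repeat}\\
\hspace{6mm} choose $\rho\in\Z^r$ with $\rho\geq\tau$;\\
\hspace{6mm} $\cS:=\bigcup_{k\in I}\{s;\ s$ is an $S_k$-process of terms of $(H_j,G)$, $v(s)\not\geq\rho\}$;\\
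\hspace{6mm} $\cR:=\{\overline{s};\ s\in\cS\}\setminus\{0\}$;\\
\hspace{6mm} $H_{j+1}:=H_j\cup\cR$; \quad $j:=j+1$;\\
\textbf{until} $H_j=H_{j-1}$;\\
\textbf{output}: $H:=H_j$.\\
\hline
\end{tabular}
\end{center}

\pf First, each $\cS$ is finite. If $s=c_1u_1+c_2u_2\in\cS$ is an $S_k$-process, then one summand, say $c_1u_1$, has value $\not\geq\rho$. By (\ref{finite}) there are finitely many choices for $u_1$. If $c_2\neq0$, then $v_k(u_2)=v_k(u_1)<\infty$. This leaves finitely many choices for $u_2$, and the cancellation determines $c_2/c_1$.

A term of value $[p]_k$ gives a reduction of every $f$ with $v_k(f)=p$. Therefore
\begin{equation}\label{box}
\begin{array}{c}
\mbox{if $f\in\cI$ has no reduction modulo $(H_j,G)$, then $v(f)$ lies in}\\[1mm]
E:=\prod_{i\in I}\big(\{m_i,\ldots,\tau_i-1\}\cup\{\infty\}\big).
\end{array}
\end{equation}
The value of an element of $\cR$ thus lies in $E$, and by (\ref{reduces}) it does not lie in $v(H_j)$. As $E$ is finite, the algorithm stops, and $\cR=\emptyset$ in the last iteration.

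So every $S_k$-process $s$ of terms of $(H,G)$ with $v(s)\not\geq\rho$ has $0$ as a final reduction. If instead $v(s)\geq\rho$, then a final reduction of $s$ has value at least $\tau$, and it is $0$ by (\ref{box}). This is condition (b) of Theorem \ref{criterion}. \cqd

It remains to recall the input used in \cite{CH2}. Put $\mathcal{T}^k=\{f\in\cI;\ v_i(f)=\infty\mbox{ for all }i\neq k\}$. Let $\kappa_k$ be the least integer such that $v_k(\mathcal{T}^k)$ contains all the integers $p\geq\kappa_k$, and let $\kappa=(\kappa_1,\ldots,\kappa_r)$. Let $B_k\subset\mathcal{T}^k\setminus\{0\}$ be a Standard Basis for $\mathcal{T}^k$ over the $k$-th branch, which means a finite set with $v_k(\mathcal{T}^k\setminus\{0\})=S_k+v_k(B_k)$. Part (i) below is Theorem 16 of \cite{CH2}. Part (ii) shows that the sets $B_k$ need not be computed.

\begin{corollary}\label{original}
Let $G$ be a Standard Basis for $\cO$ and let $H_0\subset\cI\setminus\{0\}$ be a finite set of generators of $\cI$. The algorithm stops and gives a Standard Basis for $\cI$ in both of these cases:

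\noindent{\rm (i)} $\bigcup_{k\in I}B_k\subseteq H_0$ and $\tau=\kappa$;

\noindent{\rm (ii)} $\tau=\sigma+m$, with no further condition on $H_0$.
\end{corollary}

\pf By Remark \ref{ring}, $(H_0,G)$ spans $\cI$. To see that $\tau$ is a threshold, let $p\geq\tau_k$.

In case (i), the same remark gives $p=v_k(G^\alpha)+v_k(b)$ with $b\in B_k$. Then $v(G^\alpha b)=[p]_k$.

In case (ii), $\cO$ has an element of value $[p-m_k]_k$. It has a reduction, so some $G^\alpha$ has the same value by (\ref{reduces}). For $h\in H_0$ with $v_k(h)=m_k$ we get $v(G^\alpha h)=[p]_k$. \cqd

\begin{example}
{\rm For the node, $G=\{(t_1,0),(0,t_2)\}$ is a Standard Basis and $\sigma=(1,1)$. Let $\cI=\overline{\cO}$ and $H_0=\{(1,1),(1,c)\}$ with $c\in\K\setminus\{0,1\}$, so that $m=\kappa=(0,0)$. With $\rho=\sigma+m$, the first iteration adds the elements $(1,0)$ and $(0,1)$, and the second adds nothing. With $\rho=\kappa$, no process would be examined and these two elements would have no reduction. Thus the bound $\kappa$ is not sufficient in general once the sets $B_k$ are omitted.}
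\end{example}

\section{Iterations, the Local Ring and K\"ahler Differentials}

The proof of Theorem \ref{algorithm} bounds the number of iterations by $\sharp E=\prod_{i\in I}(\tau_i-m_i+1)$. In fact, each iteration performs one step of the induction in Theorem \ref{criterion}, and this turns the product into a sum.

\begin{proposition}
In Theorem \ref{algorithm} there are at most $d+1$ iterations, where $d=\sum_{i\in I}(\tau_i-m_i)$.
\end{proposition}

\pf We may assume that the algorithm reaches $H_d$, and it suffices to show that $(H_d,G)$ is a Standard Basis. Write $W_j(\lambda)$ for the spaces defined by $(H_j,G)$. For $j<d$, every $S_k$-process $s$ of terms of $(H_j,G)$ has a final reduction that is $0$ or a scalar multiple of an element of $H_{j+1}$. Hence $s\in W_{j+1}(v(s))$. Lemma \ref{pivot} and induction on $j\leq d$ then give
$$W_j(\lambda)=\cI(\lambda)\quad\mbox{whenever}\quad\lambda\geq m\ \mbox{ and }\ \sum_{i\in I}(\lambda_i-m_i)\leq j.$$

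Suppose that $f\in\cI$ has no reduction modulo $(H_d,G)$ and that $v_k(f)<\infty$. Put $\lambda=\inf\{v(f),\tau\}$. By (\ref{box}) we have $\lambda_k=v_k(f)<\tau_k$, so $d\geq1$ and $f\in W_{d-1}(\lambda)$. Thus there are terms $u$ of $(H_{d-1},G)$ with $v(u)\geq\lambda$ and $v_k(u)=\lambda_k$. They are finite in number, and we take one with $v(u)$ maximal.

Since $u$ gives no reduction of $f$, there is $i\neq k$ with $v_i(u)<v_i(f)$, and then $\tau_i\leq v_i(u)<\infty$. With a term $b$ of value $[v_i(u)]_i$, form the $S_i$-process $s=u-cb$. Its value exceeds $v(u)$ in position $i$ and agrees with it elsewhere. In particular, $s$ is examined in the construction of $H_d$. By maximality, all the terms of $(H_{d-1},G)$ of value at least $v(s)$ have $v_k>\lambda_k$. So $v_k(\overline{s})=\lambda_k$ by Lemma \ref{final}, and $\overline{s}\in H_d$ up to a scalar. Finally, $v(\overline{s})\geq\lambda$ and (\ref{box}) give $v(\overline{s})\geq v(f)$. Hence $\overline{s}$ gives a reduction of $f$, a contradiction. \cqd

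Next we consider Algorithm 2 of \cite{CH2}, in which $H=\{1\}$ stays fixed and $\cR$ is added to $G_j$.

\begin{proposition}
If $(\{1\},G_0)$ spans $\cO$ and has a threshold $\tau$, then this variant of the algorithm stops and gives a Standard Basis for $\cO$.
\end{proposition}

\pf Here an $S_k$-process has $v_k>0$, so its final reductions lie in $\cM$ and may be added to $G_j$. The terms of $(\{1\},G_j)$ include those of $(\{1\},G_0)$ and the elements of $G_j$. The proof of Theorem \ref{algorithm} therefore applies, with $v(G_j)$ in place of $v(H_j)$. \cqd

In \cite{CH2} the set $G_0$ generates $\cO$ as a complete $\K$-algebra. It contains the sets $B_k$ for $\cI=\cO$, as well as elements whose values generate each $S_k$. As in Corollary \ref{original}(i), $\kappa$ is then a threshold, and so is the bound $\sigma\geq\kappa$ used there.

Another admissible input is obtained by putting $\tau_k=\max\{\sigma_k,1\}$ and taking generators of $\cM$ together with one element of value $[p]_k$ for each $k\in I$ and $\tau_k\leq p<2\tau_k$. With Corollary \ref{original}(ii), this also proves that Standard Bases for $\cO$ and for $\cI$ exist.

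Finally, let $\K$ have characteristic zero. For $g=(g_1,\ldots,g_r)\in\cO$ put $Dg=(t_1g_1',\ldots,t_rg_r')$. The values of K\"ahler differentials are by definition those of the fractional ideal $\cO\,D\cO$ generated by these elements. The next result is Proposition 19 of \cite{CH2}, without the assumptions that the curve is plane and that $G$ contains the equations of the branches.

\begin{proposition}
Let $G$ be a Standard Basis for $\cO$. With $H_0=\{Dg;\ g\in G\}$ and $\rho=\sigma$, the algorithm stops and gives a Standard Basis for $\cO\,D\cO$.
\end{proposition}

\pf By Remark \ref{ring} and the chain rule, $(H_0,G)$ spans $\cO\,D\cO$. Put $\tau_k=\max\{\sigma_k,1\}$. For $p\geq\tau_k$, the vector $[p]_k$ is the value of a $G$-product, as in Corollary \ref{original}(ii). Since $p\geq1$, this product has the form $G^\alpha g$ with $g\in G$. In characteristic zero $v(Dg)=v(g)$, so the term $G^\alpha Dg$ has value $[p]_k$, and $\tau$ is a threshold. All the coordinates of the values of $\cO\,D\cO$ are positive, so $\rho=\sigma$ and $\rho=\tau$ select the same processes. Now apply Theorem \ref{algorithm}. \cqd

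\end{document}
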